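\documentclass[preprint,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact Hawking Temperature of a Vaidya Black Hole and Recovery of Its Mass Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the time dependent Hawking temperature and flux at null infinity in the radial sector of an ingoing Vaidya space-time. The mass may be any bounded nonnegative function that is constant in the far past, and neither slow variation nor a near horizon expansion is used. For positive mass, the temperature is exactly a redshift weighted mean of the tunneling temperature $\hbar/8\pi m(v)$. Our main result is the converse: the temperature, or the flux, on any interval of retarded time determines the whole mass function up to a time translation. The proof continues the null geodesics to complex radius, where they form a Loewner chain, and recovers the mass by conformal mapping. We then give the consequences for the entropy.
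\end{abstract}

\maketitle

\section{Introduction}

Hawking showed that a black hole of mass $M$ radiates at late times with the temperature $\hbar/8\pi M$, however it was formed \cite{hawking}. Two short semiclassical derivations are in common use, one based on radial null geodesics \cite{pw} and one on complex paths \cite{sp}. Siahaan and Triyanta \cite{st} applied both to the Vaidya metric. They expanded the metric about the horizon at a fixed time and found a time dependent temperature and an entropy. Both contain an undetermined function that describes the evolution of the mass.

Two notions of temperature for a dynamical black hole have been developed. The first is local. Hayward \textit{et al.} \cite{hayward} gave the covariant tunneling temperature, which for the Vaidya metric is
\begin{equation}
T_H(v)=\frac{\hbar}{8\pi m(v)}.\label{TH}
\end{equation}
Kurpicz, Pinamonti and Verch \cite{kpv} derived it in a scaling limit of quantum field theory at the trapping horizon. Alves \cite{alves} recently bounded the difference between a detector response in four dimensional Vaidya space-times and that of a frozen Schwarzschild model.

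The second notion is the effective temperature $T(u)$ at null infinity, defined by the peeling of outgoing rays \cite{blsv,kt}. It gives a Planck spectrum when it varies slowly, and it fixes the flux in the radial sector at any rate of variation. Explicit results are known for special profiles, notably thin shells \cite{hiscock,kt} and a linear mass \cite{hwe}. As for the inverse question, Dai and Stojkovic \cite{ds} found numerically that one massive shell and two massive shells of the same total mass emit different fluxes. They suggested that the mass distribution could be reconstructed from the radiation. The recovery of the initial quantum state of the field, a different problem, is studied in Ref.~\onlinecite{lp}. We know of no uniqueness theorem for the mass function.

Here we treat both directions for an arbitrary mass function. We express $T(u)$ and the flux as exact averages of (\ref{TH}), and we prove that either of them, known on any interval of $u$, determines $m(v)$. The second result covers formation, accretion, complete evaporation and naked singularities, and the mass need not settle down. As in Refs.~\onlinecite{st}, \onlinecite{kt} and \onlinecite{ds}, the background is prescribed and the massless field is reduced to the two dimensional time-radius sector, so backscattering is omitted.

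Section II follows real null geodesics and gives the temperature and flux. Section III follows complex ones and gives the main theorem. Section IV concerns the entropy, and Section V is a summary. We set $G=c=k_B=1$.

\section{Exact Radial Null Geodesic Method}

We use the advanced form of the Vaidya metric,
\begin{equation}
ds^2=-\left(1-\frac{2m(v)}{r}\right)dv^2+2\,dv\,dr+r^2d\Omega^2 .
\end{equation}
The arbitrary function in the diagonal form of Ref.~\onlinecite{st} is $dm/dv$, up to sign. We call $m$ \emph{admissible} if it is measurable, bounded, nonnegative, and equal to a constant $m_0\ge0$ for all sufficiently early $v$. Put
\[
t=v/2,\qquad R(t)=2m(v),\qquad R_0=2m_0 .
\]
Choose $b>0$ with $R\le b$, and choose the origin so that $R=R_0$ for $t\le0$. Outgoing radial rays obey
\begin{equation}
\dot r=1-\frac{R(t)}{r}.\label{ray}
\end{equation}
We understand (\ref{ray}) in integrated form, allow $r$ to be complex, and write $\Phi_{s,t}$ for the map $r(s)\mapsto r(t)$. By Picard iteration the flow has an open domain and is holomorphic and injective in the initial value, with
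\begin{equation}
\Phi_{s,t}'=\exp\int_s^t\frac{R}{r^2}\,dt'.\label{var}
\end{equation}
The speed $|\dot r|$ is bounded outside any neighborhood of $r=0$. Hence a solution can end at a finite time only by tending to $r=0$.

We first construct the retarded time. Let
\[
\Sigma=\{x:\ |x|>72b,\ |\arg x|<3\pi/4\}.
\]
A ray with $r(s)=x\in\Sigma$ exists for all $t=s+\tau\ge s$ and satisfies
\begin{equation}
|r|\ge\frac{|x|+\tau}{6},\qquad |r-x-\tau|\le 6b\ln\left(1+\frac{\tau}{|x|}\right).\label{boot}
\end{equation}
Indeed, as long as the first inequality holds, integration of (\ref{ray}) gives the second, whose right side is at most $\tau/12$. Since $|x+\tau|\ge(|x|+\tau)/3$, we then have $|r|\ge(|x|+\tau)/4$, so the first inequality never fails.

For $s\ge0$ define
\begin{equation}
c(t)=t-\int_0^t\frac{R(t')}{t'+b}\,dt',\qquad Z_s(x)=\lim_{t\to\infty}\left[\Phi_{s,t}(x)-c(t)\right],\qquad Z=Z_0 .\label{Z}
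\end{equation}
With $a=s+b$, this reads
\begin{equation}
Z_s(x)=x-c(s)+\int_0^\infty R(s+\tau)\,\frac{r-\tau-a}{(\tau+a)\,r}\,d\tau .\label{Zint}
\end{equation}
By (\ref{boot}), the modulus of the integrand is at most
\begin{equation}
6b\,\frac{|x-a|+6b\ln(1+\tau/|x|)}{(\tau+a)(\tau+|x|)} .\label{dom}
\end{equation}
The limit (\ref{Z}) therefore exists locally uniformly on $\Sigma$. Through $Z_s=Z_t\circ\Phi_{s,t}$, it also exists locally uniformly near every point whose ray enters $\Sigma$.

The first term of (\ref{dom}) integrates to $6b|x-a|\ln(|x|/a)/(|x|-a)$, and the second to at most $6\pi^2b^2/|x|$. Since $c(s)=s+O(\ln s)$, we obtain
\begin{align}
Z(x)&=x+O(\ln|x|)&&\text{as }x\to\infty\text{ in }\Sigma,\label{asym}\\
Z_s\big(c(s)+z\big)&\to z&&\text{as }s\to\infty,\text{ locally uniformly in }z\in\mathbb C.\label{late}
\end{align}

The initial radii $x=r(0)>0$ of real rays that escape to infinity fill an open half-line, on which $Z'\ge1$ by (\ref{var}). The retarded time of such a ray is
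\[
u=-2z,\qquad z=Z(x).
\]
It ranges over an interval $(-\infty,u_*)$ with $u_*\le\infty$, and all statements about $u$ refer to this interval. If $m=M$ at late times, then $u=v-2r-4M\ln(r/2M-1)$ there, up to a constant. Changing $b$ or the origin of $t$ only adds a constant to $u$.

The outgoing modes are taken in the vacuum of the coordinate $U=-K(x)$, where
\begin{equation}
K(x)=2x\quad(R_0=0),\qquad K(x)=(x-R_0)e^{x/R_0}\quad(R_0>0).
\end{equation}
For $R_0=0$, $U$ is the advanced time at which the ray passed through the center, and the state is the in-vacuum. For $R_0>0$, $U$ is the Kruskal coordinate of the initial black hole, and the state is the Unruh state \cite{unruh}. In that case (\ref{ray}) gives
\begin{equation}
K(x)=e^{-t/R_0}K(r(t))\qquad(t\le0).\label{kruskal}
\end{equation}
Write $U=p(u)$. The effective temperature \cite{blsv,kt} and the renormalized flux \cite{dfu} are
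\begin{equation}
T=\frac{\hbar\kappa}{2\pi},\qquad \kappa=-\frac{p''}{p'},\qquad
\F=-\frac{\hbar}{24\pi}\{p,u\}=\frac{\hbar}{48\pi}\left(\kappa^2+2\kappa'\right),\label{obs}
\end{equation}
where $\{\cdot,\cdot\}$ is the Schwarzian derivative. They are real analytic in $u$ even if $m$ is discontinuous, because
\begin{equation}
\kappa=\frac{1}{2Z'(x)}\left(\frac{K''(x)}{K'(x)}-\frac{Z''(x)}{Z'(x)}\right).\label{kZ}
\end{equation}
Cauchy's estimates and (\ref{asym}) give $Z'\to1$ and $Z''\to0$ as $x\to+\infty$. Thus
\begin{equation}
\lim_{u\to-\infty}\kappa=\frac1{2R_0}\quad(R_0>0),\qquad \lim_{u\to-\infty}\kappa=0\quad(R_0=0).\label{early}
\end{equation}

To evaluate (\ref{obs}), label the rays by $z$. As $t\to\infty$, $r(t,z)-c(t)$ tends to $z$ together with all $z$ derivatives. By (\ref{var}), the redshift factor $w=\partial r/\partial z$ is then
\begin{equation}
w=\exp\left(-\int_t^\infty\frac{R}{r^2}\,dt'\right)=\exp\left(-\int_v^\infty\frac{m}{r^2}\,dv'\right),
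\qquad dw=\frac{Rw}{r^2}\,dt.\label{w}
\end{equation}
Further $z$ derivatives of (\ref{ray}) give $\partial_t\partial_z\ln w=-2Rw/r^3$ and $\partial_t\{r,z\}=6Rw^2/r^4$. Integrating along the ray from infinity, we find
\begin{equation}
\partial_z\ln w=2\int_{w(t)}^1\frac{dw}{r},\qquad \{r,z\}=-6\int_{w(t)}^1\frac{w\,dw}{r^2}.\label{ders}
\end{equation}
The chain rule gives
\[
2\kappa=\frac{K''(r)}{K'(r)}\,w+\partial_z\ln w,\qquad 4\{p,u\}=\{K,r\}\,w^2+\{r,z\}
\]
at $t=0$. If $R_0=0$, the terms containing $K$ vanish. If $R_0>0$, these identities hold for all $t\le0$ by (\ref{kruskal}). The terms containing $K$ then vanish as $t\to-\infty$, because $r\to R_0$ and $w\to0$. In both cases
\begin{equation}
T(u)=\frac{\hbar}{2\pi}\int\frac{dw}{r},\qquad \F(u)=\frac{\hbar}{16\pi}\int\frac{w\,dw}{r^2},\label{exact}
\end{equation}
where the integrals run along the whole outgoing ray $u$.

Now suppose that $m>0$ everywhere, so that $w$ increases strictly from $0$ to $1$ along each ray. Equations (\ref{ray}) and (\ref{w}) imply
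\[
d\left(\frac wr\right)=\left(\frac2r-\frac1R\right)dw,\qquad d\left(\frac1{rw}\right)=-\frac{dw}{Rw^2}.
\]
Since $w/r$ vanishes at both ends of the ray, the first identity gives $\int dw/r=\int dw/2R$. The second gives $1/r=w\int_w^1dw_1/(Rw_1^2)$. We insert these in (\ref{exact}) and exchange the order of the positive integrals. The result is
\begin{align}
T(u)&=\int_0^1T_H\big(v(w,u)\big)\,dw,\label{meanT}\\
\F(u)&=\frac{\pi}{4\hbar}\int_0^1\!\!\int_0^1\left(\frac{\min(w_1,w_2)}{\max(w_1,w_2)}\right)^{2}T_H\big(v(w_1,u)\big)\,T_H\big(v(w_2,u)\big)\,dw_1dw_2 ,\label{meanF}
\end{align}
where $v(w,u)$ is the advanced time at which the ray $u$ has redshift factor $w$.

The kernel in (\ref{meanF}) has integral $1/3$. By (\ref{ders}), $w$ decreases with $u$ at fixed $v$, so $v(w,u)$ increases with $u$. Together with the last formula in (\ref{obs}), this proves the following.

\begin{theorem}
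For every admissible $m$, the temperature and flux are given by (\ref{exact}) and are nonnegative. If $m>0$ everywhere, they are the averages (\ref{meanT}) and (\ref{meanF}). Then $T$ lies between the infimum and supremum of $T_H$, and $\F$ between those of $\pi T_H^2/12\hbar$. If in addition $m$ is nondecreasing, then $T$ and $\F$ are nonincreasing in $u$ and $\F\le\pi T^2/12\hbar$. For nonincreasing $m>0$ these last three conclusions are reversed.
\end{theorem}

As a check, let one shell change the mass from $m_0>0$ to $M$, and let the ray cross it at radius $x$. There $w=1-2M/x$, and (\ref{meanT}) gives
\[
\kappa=\frac{w}{4m_0}+\frac{1-w}{4M}=\frac{x-2(M-m_0)}{4m_0x}.
\]
This is Eq.~(43) of Ref.~\onlinecite{kt}.

\section{Complex Rays Method}

The weight in (\ref{meanT}) itself depends on $m$, so the inverse problem is nonlinear. We solve it by studying (\ref{ray}) in the upper half-plane $\HH$. With $\zeta=r-t$ and $d\theta=R\,dt/2$, the ray equation becomes
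\begin{equation}
\frac{d\zeta}{d\theta}=-\frac{2}{\zeta-\lambda(\theta)},\qquad\lambda=-t .
\end{equation}
This is the reverse chordal Loewner equation \cite{lawler} with a monotone driving function. For example, $m=\mu v$ gives $\lambda=-\sqrt{\theta/\mu}$. The naked singularity threshold $\mu=1/16$ \cite{hwe} thus corresponds to the known coefficient $4$ at which the Loewner curve hits the real axis \cite{knk,lmr}.

It is classical that a simple slit determines its driving function. A general Loewner hull does not, since a semicircle traced from either end encloses the same half-disc. Admissible masses need not produce simple slits, so we give a direct proof. It has four steps.

\medskip\noindent\textit{Step 1: the domains $D_t$.}
Along a complex ray,
\begin{equation}
\frac{d}{dt}\im r=\frac{R}{|r|^2}\,\im r.\label{im}
\end{equation}
Since $R\ge0$, a ray starting in $\HH$ stays there for all later times. It also satisfies $\re r\to+\infty$. This is clear from (\ref{ray}) if $\im r\to\infty$. Otherwise $\int^\infty R|r|^{-2}dt<\infty$ by (\ref{im}). The Cauchy--Schwarz inequality then gives $\int^tR|r|^{-1}dt'=O(\sqrt t)$, so that $r=t+O(\sqrt t)$.

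Every such ray therefore enters $\Sigma$. Hence $Z_t$ is holomorphic on $\HH$, with $\im Z_t(r)\ge\im r$. It is a nonconstant, locally uniform limit of injective maps, so by Hurwitz's theorem it is injective on $\HH\cup\Sigma$. Put
\[
D_t=Z_t(\HH)\subset\HH,\qquad g_t=Z_t^{-1}:D_t\to\HH\qquad(t\ge0).
\]
The domains $D_t$ increase with $t$, because $Z_s=Z_t\circ\Phi_{s,t}$. By (\ref{late}) and Rouch\'e's theorem their union is $\HH$.

For $z\in\HH$, the function $t\mapsto g_t(z)$ is the ray with complex retarded time $-2z$. We have $z\in D_t$ exactly when this ray can be continued backward to time $t$. Two facts follow:
\begin{itemize}
\item[(i)] the set $\{(t,z):z\in D_t\}$ is open in $[0,\infty)\times\HH$;
\item[(ii)] if $z\notin D_\sigma$ but $z\in D_s$ for all $s>\sigma$, then $g_s(z)\to0$ as $s\downarrow\sigma$.
\end{itemize}

\medskip\noindent\textit{Step 2: rays of negative radius.}
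For real $r<0$ we have $\dot r\ge1$, so these rays can be continued backward indefinitely. For $s<t$, the map $\Phi_{s,t}^{-1}$ therefore sends $(-\infty,0)$ increasingly onto an interval $(-\infty,\xi(s,t))$. By (\ref{var}) it does not increase distances. Moreover,
\begin{equation}
t-s\le-\xi(s,t)\le t-s+\sqrt{2b(t-s)} .\label{xi}
\end{equation}
For the upper bound, note that $y=|r|$ obeys $dy/d\tau\le1+b/y$ in backward time $\tau$. Compare it with the supersolution $\tau+\sqrt{y(0)^2+2b\tau}$, and let $y(0)\to0$.

Write $\xi(t)=\xi(0,t)$ and $\xi(0)=0$. Since $\xi(t)=\Phi_{0,s}^{-1}(\xi(s,t))$, we get $0<\xi(s)-\xi(t)\le-\xi(s,t)$. With (\ref{xi}), this shows that $\xi$ is a continuous decreasing bijection of $(0,\infty)$ onto $(-\infty,0)$.

For $\eta<0$, define $E(\eta)$ as the closure in $\mathbb C$ of the set of all finite limits
\begin{equation}
\lim_{n\to\infty}Z(x_n),\qquad x_n\in\HH,\quad x_n\to x\in(-\infty,\eta).\label{E}
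\end{equation}
This set depends only on $Z$ and $\eta$. The sets $E_t=E(\xi(t))$ decrease with $t$.

Near each point of $(-\infty,\xi(t))$, the map $\Phi_{0,t}$ is biholomorphic and preserves the sign of the imaginary part. Since $Z=Z_t\circ\Phi_{0,t}$, the set $E_t$ is also the closure of the finite boundary limits of $Z_t$ along $(-\infty,0)$. In particular $E_t\subset\partial D_t$. The next lemma shows that this part of the boundary already determines $D_t$.

\begin{lemma}
For $t>0$, $D_t$ is the connected component of $\HH\setminus E_t$ that contains $Z(\HH)$.
\end{lemma}

\noindent\textit{Proof.}
The set $D_t$ is connected, contains $Z(\HH)$, and avoids $E_t$. Suppose that the component is larger. Then a compact path $\Gamma\subset\HH\setminus E_t$ joins a point $z_1\in D_t$ to a point outside $D_t$.

By Step 1, $\Gamma\subset D_s$ for large $s$. By (i), the set of such $s$ is an open half-line $(\sigma,\infty)$ with $\sigma\ge t$. Choose $z_0\in\Gamma\setminus D_\sigma$. As $s\downarrow\sigma$, fact (ii) gives $\epsilon_s=|g_s(z_0)|\to0$, while $g_s(z_1)\to g_\sigma(z_1)\in\HH$.

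Put $\rho_1=|g_\sigma(z_1)|/2$, and take $s>\sigma$ close enough to $\sigma$ that $\epsilon_s<\rho_1<|g_s(z_1)|$. For every $\rho\in(\epsilon_s,\rho_1)$, the path $g_s(\Gamma)$ crosses the semicircle $C_\rho=\{|r|=\rho\}\cap\HH$. Hence the arc $Z_s(C_\rho)$ meets $\Gamma$.

We now use the length--area argument of Wolff's lemma \cite{pommerenke}. Let $J=2|Z_s'|/(1+|Z_s|^2)$, and let $L(\rho)=\int_0^\pi J(\rho e^{i\varphi})\rho\,d\varphi$ be the length of $Z_s(C_\rho)$ on the unit Riemann sphere. The Cauchy--Schwarz inequality and the injectivity of $Z_s$ give
\[
\int_{\epsilon_s}^{\rho_1}L(\rho)^2\,\frac{d\rho}{\rho}\le\pi\iint_{\HH}J^2\rho\,d\rho\,d\varphi\le4\pi^2 .
\]
Some $\rho$ therefore has $L(\rho)^2\le4\pi^2/\ln(\rho_1/\epsilon_s)$, and this bound tends to zero as $s\downarrow\sigma$.

The corresponding arc has finite length, so $Z_s(r)$ has a limit as $r\to-\rho$ along $C_\rho$. This limit is within spherical distance $L(\rho)$ of $\Gamma$. For $s$ near $\sigma$ it is therefore finite, and it belongs to $E_s\subset E_t$. Thus the compact set $\Gamma$ is at distance zero from the closed set $E_t$. This contradicts $\Gamma\cap E_t=\emptyset$. \hfill$\square$

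\medskip\noindent\textit{Step 3: recovery of the mass from $Z$.}
Fix $\eta<0$. By Step 2, $\eta=\xi(t)$ for a unique $t>0$, which is not yet known. Lemma 1 produces the domain $D_t$ from $Z$ and $\eta$ alone.

Let $G$ be any conformal map of $D_t$ onto $\HH$. Then $G\circ Z=A\circ\Phi_{0,t}$, where $A=G\circ Z_t$ is a M\"obius automorphism of $\HH$. The map $\Phi_{0,t}$ has two properties. It equals $x+O(1)$ as $x\to\infty$, and its boundary values tend to $0$ as $x\uparrow\eta$ along the real axis.

We require the same two properties of $G\circ Z$. The first makes $A$ a translation, and the second makes it the identity. They therefore select a unique map $G_\eta$, and $G_\eta\circ Z=\Phi_{0,t}$. Integrating (\ref{ray}) for large $|x|$, we obtain
\begin{equation}
G_\eta\big(Z(x)\big)=x+\frac v2-\frac1x\int_0^vm(v')\,dv'+O(x^{-2}),\qquad v=2t .\label{invert}
\end{equation}
The left side is built from $Z$ and $\eta$ only, and its expansion supplies both $v$ and $\int_0^vm\,dv'$. As $\eta$ runs over $(-\infty,0)$, $v$ runs over $(0,\infty)$. Hence $Z$ determines $m$ almost everywhere. Adding a real constant to $Z$ does not change the left side of (\ref{invert}).

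\medskip\noindent\textit{Step 4: recovery of $Z$ from the radiation.}
Let $m$ and $\tilde m$ be admissible. Suppose that, for some choice of the origins of retarded time, $\F=\tilde\F$ on an open interval. By (\ref{obs}) this includes the case $T=\tilde T$. We absorb the choice of origins as real constants in $Z$ and $\tilde Z$.

By analyticity the fluxes agree at all earlier $u$. Then $p$ and $\tilde p$ have the same Schwarzian derivative, so they differ by a M\"obius map. Both are increasing and tend to $-\infty$ as $u\to-\infty$, and hence
\[
\tilde p=\alpha p+\beta,\qquad\alpha>0 .
\]
It follows that $\tilde\kappa=\kappa$, and (\ref{early}) gives $\tilde R_0=R_0$. Let $x$ and $\tilde x$ be the initial radii of the rays with the same early $u$. We are still free to move the origin of $t$ back by any $\delta\ge0$ in either space-time.

If $R_0=0$, then $\tilde x=\alpha x-\beta/2$, and (\ref{asym}) forces $\alpha=1$. Moving the origin subtracts $\delta$ from the initial radius. We can thus arrange $\tilde x=x$.

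If $R_0>0$, moving the origin multiplies $K(x)$ by $e^{-\delta/R_0}$, by (\ref{kruskal}). We can thus arrange $\alpha=1$, so that
\begin{equation}
K(x)-K(\tilde x)=\beta\label{beta}
\end{equation}
for some constant $\beta$. Now let $x$ be large and complex, with $|\arg x|\le2\pi/3$. By (\ref{asym}) and Rouch\'e's theorem, the equation $\tilde Z(\tilde x)=Z(x)$ has a solution $\tilde x\in\Sigma$ with $|\tilde x-x|<|x|/10$. This solution is unique and holomorphic in $x$, since $\tilde Z$ is injective on $\Sigma$. So (\ref{beta}) continues to these $x$. As $x\to\infty$ along $\arg x=2\pi/3$, both $K(x)$ and $K(\tilde x)$ tend to zero. Hence $\beta=0$. Since $K$ is increasing on the positive axis, we again have $\tilde x=x$.

In both cases $\tilde Z=Z$ for large real arguments, and so on $\HH$. Step 3 now gives our main result.

\begin{theorem}
Let $m$ and $\tilde m$ be admissible. Suppose that their temperatures $T(u)$, or their fluxes $\F(u)$, agree on some nonempty open interval, possibly after a shift of $u$. Then there is a constant $v_0$ such that $\tilde m(v)=m(v+v_0)$ for almost every $v$. The mass function is recovered from the ray tracing map by (\ref{invert}).
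\end{theorem}

There is no conflict with causality. A ray that reaches null infinity crosses all the infalling matter on its way out.

The static case shows the relation to tunneling. For $m=M$ we have $Z(x)=x+2M\ln(x/2M-1)$ up to a real constant, and $E_t$ is a horizontal half-line at $\im u=-4\pi M$. For a particle of energy $\omega$ this gives the usual imaginary action $4\pi M\omega$ and the factor $e^{-8\pi M\omega/\hbar}$. Thus the tunneling exponent measures the height of this half-line. For a varying mass the sets $E_t$ take its place, and they retain the full mass history.

The theorem has a version that does not refer to infinity. Along an ingoing ray $v=v_1$ the radius is an affine parameter, so the stress tensor of Ref.~\onlinecite{dfu} has $\langle T_{rr}\rangle=-(\hbar/24\pi)\{U,r\}$. Replace $m$ by zero for $v>v_1$. The new function is admissible, $u=\text{const}-2r$ on $v=v_1$, and its flux is $\langle T_{rr}\rangle/4$. Theorem 2 then gives the following.

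\begin{corollary}
Take any segment of the ingoing ray $v=v_1$ that is reached by outgoing rays from the initial static region. The segment may lie inside the black hole. The function $\langle T_{rr}\rangle(r)$ on it determines $m(v)\mathbf 1_{v\le v_1}$ up to translation.
\end{corollary}

The reconstruction also depends continuously on the data. Fix $b$ and $m_0$, and let $\mathcal M$ consist of the admissible functions with $2m\le b$ and $m=m_0$ for $v\le0$. Normalize $u$ by (\ref{Z}). Since (\ref{asym}) is uniform on $\mathcal M$, we can fix a compact interval $I$ of $u$, of positive length, so early that its rays start at $x>73b$ for every member of $\mathcal M$.

\begin{corollary}
For all $\epsilon,V>0$ there is $\epsilon'>0$ such that, for $m,\tilde m\in\mathcal M$,
\[
\sup_I|T-\tilde T|<\epsilon'\quad\Longrightarrow\quad\sup_{0\le v\le V}\left|\int_0^v(m-\tilde m)\,dv'\right|<\epsilon .
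\]
\end{corollary}

\noindent\textit{Proof.}
In the weak-$*$ topology of $L^\infty$, the set $\mathcal M$ is compact and metrizable. Convergence in it is the same as locally uniform convergence of $\int_0^vm\,dv'$. It therefore suffices to show that $m\mapsto T|_I$ is continuous and injective.

Let $m_n\to m$. The rays from a fixed $x\in\Sigma$ are uniformly Lipschitz and stay away from zero, by (\ref{boot}). Any locally uniform limit of them solves (\ref{ray}) for $m$, so they converge to that solution. Equations (\ref{Zint}) and (\ref{dom}) then give $Z_n\to Z$ pointwise and locally boundedly on $\Sigma$. By Vitali's theorem the convergence is locally uniform, with all derivatives. Since $Z_n'\ge1$ on the real axis, (\ref{kZ}) gives $T_n\to T$ uniformly on $I$.

Next let $T=\tilde T$ on $I$. By Theorem 2, after exchanging the two functions if necessary, $\tilde R(t)=R(t-\delta)$ with $\delta\ge0$. Then $\tilde T(u+2d)=T(u)$ for early $u$, where
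\[
d=\lim_{t\to\infty}\left[\tilde c(t+\delta)-c(t)\right]\ge\delta-b\ln(1+\delta/b).
\]
If $\delta>0$, then $d>0$ and $T$ is periodic at early times. By (\ref{early}) it is then constant, and equal to the temperature of the static solution of mass $m_0$. Theorem 2 makes $m$ constant. In either case $\tilde m=m$. \hfill$\square$

\section{Form of the Entropy}

With the local temperature (\ref{TH}), the first law $dm=T_H\,dS_{bh}$ integrates to the usual expression $S_{bh}(v)=4\pi m(v)^2/\hbar$. The radiation carries a renormalized entanglement entropy, which obeys $dS_{rad}/du=\kappa/12$ \cite{entropy}. For $m>0$, equation (\ref{meanT}) relates the two entropies exactly:
\begin{equation}
\frac{dS_{rad}}{du}=\frac1{24}\sqrt{\frac{\pi}{\hbar}}\int_0^1\frac{dw}{\sqrt{S_{bh}\big(v(w,u)\big)}} .\label{ent}
\end{equation}
By Theorem 1, accretion at any rate onto an existing black hole makes $S_{rad}$ concave and gives $dS_{rad}/du\ge2\F/T$. For a decreasing positive mass, $S_{rad}$ is convex and the inequality is reversed.

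Conversely, $S_{rad}$ on any interval of $u$ determines $\kappa$ there. By Theorem 2 it then determines the whole function $S_{bh}(v)$ up to translation, for every admissible $m$. In particular the function $dm/dv$, which enters the entropy of Ref.~\onlinecite{st} as an input from a model, is fixed by the radiation.

\section{Summary}

For an ingoing Vaidya black hole of positive mass, the temperature and flux at infinity are the exact averages (\ref{meanT}) and (\ref{meanF}) of the tunneling temperature. Both are monotone whenever the mass is. Although they are averages, they lose no information about the mass. For every admissible mass function, their values on any interval determine $m(v)$ up to translation, through (\ref{invert}). This proves, for null dust, the kind of reconstruction suggested in Ref.~\onlinecite{ds}.

The results concern the radial sector on a prescribed background, with a known initial vacuum. They recover the classical mass function and make no claim about the quantum state of the infalling matter. The inversion uses analytic continuation, and Corollary 2 gives no rate of convergence. A quantitative stability estimate and the inclusion of greybody factors remain open.

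\end{document}
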